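\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\bG}{\mathbf G}
\newcommand{\bD}{\mathbf D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\STC}{\mathbf{ST}}
\newcommand{\trho}{\widetilde{\rho}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Gal}{Gal}
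\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Base field extensions and Sato--Tate conjecture]
{Base field extensions and descent of the Sato--Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banaszak and Kedlaya reduced the Sato--Tate conjecture for a motive over $K$, under several hypotheses, to the intermediate fields over which the field of connectedness $K_0$ is cyclic. They left open whether $K_0$ alone suffices. We give a criterion, valid for every homogeneous motive, for the conjecture to descend to $K$ from an arbitrary family of finite extensions. We then prove that the criterion is optimal, for every nontoral monodromy group without anisotropic simple factors, once ramification is allowed at a sparse set of primes. In particular, descent from $K_0$ fails for pure families with integer traces that are strictly compatible outside a set of density zero. For motives themselves descent from $K_0$ remains open. We prove it for Artin twists of elliptic curves when $[K_0:K]$ is odd and the symmetric powers are automorphic over $K_0$.
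\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Sato--Tate group of a motive over a number field $K$ is in general disconnected, and its component group is the Galois group of a finite extension $K_0/K$. Write $\STC(L)$ for the assertion that the Sato--Tate conjecture holds over a finite extension $L$ of $K$. Banaszak and Kedlaya \cite[Theorems 11.12 and 18.1]{BK3} proved that $\STC(K)$ holds if and only if $\STC(K_1)$ holds for every intermediate field $K_1$ with $K_0/K_1$ cyclic. They assume nonzero weight, strict compatibility, the algebraic Sato--Tate conjecture, a condition on homotheties, and a disjointness condition between $K_0$ and a cyclotomic field. The stronger equivalence of $\STC(K)$ with $\STC(K_0)$ was asserted in \cite[Theorem 6.12]{BK2}, and is recorded as unproved in \cite[Remark 11.13]{BK3}.

In this paper we remove these hypotheses, allow arbitrary families of extensions, and show that the resulting criterion is optimal. The contents of the sections are as follows.
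\medskip

In \S\ref{sec:groups} we introduce \emph{admissible} $l$-adic representations. These are the semisimple Hodge--Tate representations that are unramified and pure outside a set of primes of density zero. Every homogeneous motive gives one, unconditionally. We use Serre's $l$-adic definition of the Sato--Tate group, which requires no conjecture.
\medskip

In \S\ref{sec:descent} we prove the descent criterion (Theorem \ref{thm:descent}). A family $\cL$ of finite extensions of $K$ \emph{spans} $K$ if the trivial character of $G_K$ is a limit in $L^1(G_K)$ of linear combinations of characters induced from the groups $\Gal(LK_0/L)$, $L\in\cL$. For such a family
$$
\STC(L)\ \text{ for all } L\in\cL \quad\Longrightarrow\quad \STC(K).
$$
Subfields of $K_0$ span $K$ exactly when the conjugates of the groups $\Gal(K_0/L)$ cover $\Gal(K_0/K)$, and this contains the theorem of \cite{BK3}. Any infinite family of quadratic extensions also spans $K$ (Corollary \ref{cor:families}). When the identity component of the Sato--Tate group is a torus, the conjecture holds over every $L$ (Proposition \ref{prop:toral}).
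\medskip

In \S\ref{sec:cohomology} and \S\ref{sec:deformations} we deform a given finitely ramified representation. The deformation keeps the algebraic monodromy group, the field $K_0$, purity, and any finite number of local representations. Its normalized Frobenius classes follow any sequence with the correct image modulo the derived group of the identity component (Theorem \ref{thm:flexible}). The price is ramification at an infinite set of primes, which may be as sparse as we wish. We assume only that the derived group has no anisotropic simple factor over $\Q_l$. There is no condition on $K$ or on the residual representation, and $l=2$ is allowed.

The closest earlier work is that of Khare, Larsen and Ramakrishna \cite{KLR}, who constructed infinitely ramified pure representations $G_\Q\to\GL_2(\Z_l)$, and compatible pairs of them. Pande \cite{Pa} and Miller \cite{Mi} used their method to obtain Frobenius angles that violate the Sato--Tate law.
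\medskip

In \S\ref{sec:optimal} we prove the converse of the criterion (Theorem \ref{thm:optimal}). If the identity component is not a torus and $\cL$ does not span $K$, then one of these deformations satisfies $\STC(L)$ for all $L\in\cL$ but not $\STC(K)$. Thus descent from $K_0$ fails among admissible representations whenever $K_0\neq K$.
\medskip

In \S\ref{sec:compatible} we show that rationality and independence of $l$ do not help. For every Galois extension $K_0/K$ and every family that does not span $K$, there is a counterexample $(\rho_l)_l$, indexed by all primes, with Sato--Tate group $\SU(2)\times\Gal(K_0/K)$. It satisfies the algebraic Sato--Tate conjecture and conditions \textbf{(R1)}--\textbf{(R4)} of \cite{BK3}, except that the finite exceptional set is replaced by a set with $O(\sqrt x)$ primes of norm at most $x$ (Corollary \ref{cor:compatible}). Descent from $K_0$ can fail even when all symmetric power $L$-functions over $K_0$ are holomorphic and nonzero for $\mathrm{Re}(s)>1/2$.
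\medskip

We do not decide whether $\STC(K_0)$ implies $\STC(K)$ for all motives. A counterexample would disprove the Sato--Tate conjecture itself, and \S\ref{sec:compatible} shows that a proof from \textbf{(R1)}--\textbf{(R4)} must make essential use of the finiteness of the exceptional set. In \S\ref{sec:automorphic} we give a positive result beyond the criterion. For an Artin twist of an elliptic curve over any number field, with $[K_0:K]$ odd, automorphy of the symmetric powers over $K_0$ alone implies $\STC(K)$ (Theorem \ref{thm:odd}).

\section{Admissible representations and their Sato--Tate groups}\label{sec:groups}

Fix a number field $K$, a prime $l$ and an isomorphism $\iota\colon\overline{\Q}_l\to\C$. Let $\chi$ be the $l$-adic cyclotomic character. For a prime $v$ of $K$, let $q_v$ be its norm, and fix a decomposition group $G_v\subset G_K$ and a geometric Frobenius element $\Fr_v\in G_v$. All densities are natural densities.

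\begin{definition}
A continuous semisimple representation $\rho\colon G_K\to\GL(V)$ over $\Q_l$ is \emph{admissible} of weight $w\in\Z$ if it satisfies the following conditions.
\begin{itemize}
\item[\textbf{(A1)}] It is of Hodge--Tate type at the primes over $l$.
\item[\textbf{(A2)}] There is a set $S_\rho$ of density zero, containing the primes over $l$, such that $\rho$ is unramified at each $v\notin S_\rho$ and $\rho(\Fr_v)$ is \emph{pure}. This means that its eigenvalues are algebraic numbers all of whose complex conjugates have absolute value $q_v^{w/2}$.
\end{itemize}
We say that $\rho$ is \emph{of finite type} if $S_\rho$ can be taken finite.
\end{definition}

By the theorems of Faltings and Deligne, the semisimplification of any direct summand of $H^r_{\mathrm{et}}(\overline X,\Q_l(m))$, with $X/K$ smooth and projective, is admissible of finite type.

Put $\trho=(\rho,\chi^{-1})$ and let $\bG\subset\GL_V\times\G_m$ be the Zariski closure of its image. This is a reductive group. Let $N\colon\bG\to\G_m$ be the second projection, and put
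$$
\bG_1:=\Ker N,\qquad \bD:=[\bG^\circ,\bG^\circ].
$$
Define $K_0$ by $\Gal(K_0/K)=\pi_0(\bG)$. Every multiplicative relation among the eigenvalues of $\trho(\Fr_v)$ also holds among their absolute values. Hence $\bG$ contains the image of the central cocharacter $\omega(z)=(z^w,z^2)$.

The \emph{Sato--Tate group} $\ST_K$ is a maximal compact subgroup of $\bG_1(\C)$, where scalars are extended by $\iota$ (cf. \cite[\S 8.3]{Se12}). The Hodge--Tate cocharacter splits $N$, so $\pi_0(\ST_K)=\Gal(K_0/K)$; see \cite[Theorem 6.3]{BK3}. For a finite extension $L/K$, the group $\ST_L$ is the preimage of $\Gal(K_0/K_0\cap L)$ in $\ST_K$. The group $D:=\ST_K\cap\bD(\C)$ is the derived group of $\ST_K^\circ$.

We use two consequences of the Cartan decomposition of a complex reductive group $H$ with maximal compact subgroup $U$:
\begin{itemize}
\item[\textbf{(M1)}] every compact subgroup of $H$ is conjugate under $H^\circ$ to a subgroup of $U$;
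\item[\textbf{(M2)}] elements of $U$ that are conjugate under $H^\circ$ are conjugate under $U^\circ$.
\end{itemize}
Suppose that $y\in\bG(\Q_l)$ has $N(y)=q_v$ and is pure on $V$. Then the semisimple part of $\iota(y)\,\omega(q_v^{-1/2})$ is conjugate under $\bG_1^\circ(\C)$ to an element $s(y)\in\ST_K$, unique up to conjugation by $\ST_K^\circ$. Put $s_v:=s(\trho(\Fr_v))$.

\begin{definition}
The assertion $\STC(K)$ is that the classes of the $s_v$, $v\notin S_\rho$, ordered by norm, are equidistributed for the image of the Haar measure of $\ST_K$. The assertion $\STC(L)$ is the same statement for $\rho|G_L$.
\end{definition}

\begin{remark}\label{rem:comparison}
Under the algebraic Sato--Tate conjecture, our $\ST_K$ is the group $\widetilde{\ST_K}$ of \cite{BK3}. The field called $K_0$ there is defined by $\rho$ rather than $\trho$, and is a subfield $K_0'$ of ours. That paper also considers the group $\pm\ST_L$. Equidistribution in it is equivalent to $\STC(L)$ together with $-1\in\ST_L$. If $w\ne0$, then $-1$ lies in the identity component of the Zariski closure of $\rho(G_K)$, so the last condition is the same for all $L$ with $K\subset L\subset K_0'$. Both forms of \cite[Theorems 11.12 and 18.1]{BK3} therefore follow from the next section.
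\end{remark}

\section{Limit measures and the descent criterion}\label{sec:descent}

Let $\rho$ be admissible. In order to treat all extensions of $K$ at once, consider the compact metrizable group
$$
\cG:=\{(s,\gamma)\in\ST_K\times G_K:\ s\text{ and }\gamma\text{ have the same image in }\Gal(K_0/K)\}.
$$
Let $\mu$ be its Haar probability measure, and let $\cG_L$ be the open subgroup defined by $\gamma\in G_L$. Put $\xi_v=(s_v,\Fr_v)$, and let $\delta_v$ be the conjugation-invariant probability measure on the class of $\xi_v$.

A \emph{limit measure} is a weak limit of the averages of $\delta_v$ over $q_v\le x_i$, $v\notin S_\rho$, for some sequence $x_i\to\infty$. Every sequence $(x_i)$ has a subsequence along which the limit exists. A limit measure is invariant under conjugation. By the Chebotarev density theorem, its image in $G_K$ is the Haar measure.

\begin{lemma}\label{lem:restriction}
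Let $\nu$ be the limit measure along $(x_i)$, and let $\Phi$ be a continuous class function on $\cG_L$. Then the average of $\Phi(\xi_u)$ over the primes $u$ of $L$ with $q_u\le x_i$ tends to $[L:K]\int_{\cG_L}\Phi\,d\nu$. Consequently $\STC(L)$ holds if and only if
\begin{equation}\label{eq:STL}
\int_{\cG_L}\varphi(s)\,d(\nu-\mu)=0
\end{equation}
for every limit measure $\nu$ and every continuous function $\varphi$ on $\ST_K$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\Phi$ depends on $\gamma$ only through a finite quotient. Discard the primes that ramify in this quotient or in $L$, and extend $\Phi$ by zero to $\cG$. The primes $u|v$ of relative degree one correspond to the cosets $g\cG_L$ with $g^{-1}\xi_vg\in\cG_L$, and $\Phi(\xi_u)=\Phi(g^{-1}\xi_vg)$. Hence the sum of $\Phi(\xi_u)$ over these primes is
$$
\sum_{g\in\cG/\cG_L}\Phi(g^{-1}\xi_vg)=[L:K]\int\Phi\,d\delta_v .
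$$
Only $O(\sqrt x)$ primes of $L$ of norm at most $x$ have larger relative degree, and both fields have $(1+o(1))x/\log x$ primes of norm at most $x$. This proves the first claim. The second follows, because averaging $\varphi$ under conjugation by $\cG_L$ does not change the integral in \eqref{eq:STL}.
\end{proof}

\begin{definition}
For a family $\cL$ of finite extensions of $K$, let $W(\cL)$ be the closed subspace of $L^1(G_K)$ spanned by the functions $\Ind_{G_L}^{G_K}\psi$, where $L\in\cL$ and $\psi$ is a class function on $\Gal(LK_0/L)$. We say that $\cL$ \emph{spans} a finite Galois extension $K'$ of $K$ if the characteristic function of $G_{K'}$ lies in $W(\cL)$. The principal case is $K'=K$.
\end{definition}

\begin{theorem}\label{thm:descent}
Let $\rho$ be an admissible representation.
\begin{itemize}
\item[(a)] $\STC(K)$ implies $\STC(L)$ whenever $K\subset L\subset K_0$.
\item[(b)] If $\cL$ spans $K'$ and $\STC(L)$ holds for all $L\in\cL$, then $\STC(K')$ holds.
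\end{itemize}
\end{theorem}

\begin{proof}
(a) The characteristic function of $\cG_L$ is a continuous function of $s$. So \eqref{eq:STL} for $L$ is a special case of \eqref{eq:STL} for $K$.
\medskip

\noindent
(b) Since $\cG_{K'}$ is normal in $\cG$, it is enough to prove \eqref{eq:STL} for $K'$ when $\varphi$ is a class function on $\ST_K$. Consider the linear form
$$
\lambda(h):=\int_{\cG}\varphi(s)\,h(\gamma)\,d(\nu-\mu).
$$
Both $\nu$ and $\mu$ project to the Haar measure of $G_K$, so $|\lambda(h)|\le2\|\varphi\|_\infty\|h\|_1$. Let $L\in\cL$ and let $\psi$ be a class function on $\Gal(LK_0/L)$. Conjugation invariance gives
$$
\lambda\bigl(\Ind_{G_L}^{G_K}\psi\bigr)=[L:K]\int_{\cG_L}\varphi(s)\,\psi(\gamma)\,d(\nu-\mu).
$$
On $\cG_L$ the function $\psi(\gamma)$ is a continuous function of $s$, so this integral vanishes by $\STC(L)$. Therefore $\lambda$ vanishes on $W(\cL)$, which contains the characteristic function of $G_{K'}$.
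\end{proof}

\begin{corollary}\label{cor:families}{\,}
\begin{itemize}
\item[(a)] A family $\cL$ of intermediate fields of $K_0/K$ spans $K$ if and only if every element of $\Gal(K_0/K)$ is conjugate into some $\Gal(K_0/L)$, $L\in\cL$. For such a family, $\STC(K)$ holds if and only if $\STC(L)$ holds for all $L\in\cL$.
\item[(b)] Pairwise linearly disjoint extensions $L_1,L_2,\dots$ of $K$ span $K$ provided that $\sum_i[L_i:K]^{-1}=\infty$. In particular, $\STC(K)$ holds as soon as $\STC(L)$ holds for infinitely many quadratic extensions $L/K$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Here $W(\cL)$ consists of the class functions on $\Gal(K_0/K)$ supported on the classes that meet some $\Gal(K_0/L)$.
\medskip

\noindent
(b) Put $d_i=[L_i:K]$ and $h_i=\Ind_{G_{L_i}}^{G_K}1$. The inner product of $h_i$ and $h_j$ is the number of factors of the algebra $L_i\otimes_KL_j$. So the functions $h_i-1$ are orthogonal, and $\|h_i-1\|_2^2\le d_i$. If $c_n=\sum_{i\le n}d_i^{-1}$, then
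$$
\Bigl\|\,c_n^{-1}\sum_{i\le n}d_i^{-1}h_i-1\Bigr\|_2^2\le c_n^{-1}\longrightarrow0.
$$
Convergence in $L^2(G_K)$ implies convergence in $L^1(G_K)$.
\end{proof}

The following proposition is essentially Hecke's equidistribution theorem. For abelian varieties with potential complex multiplication it is \cite[Proposition 16]{Jo}.

\begin{proposition}\label{prop:toral}
The image of every limit measure in $\cG/D$ is the Haar measure. In particular, if $\bD$ is trivial then $\STC(L)$ holds for every $L$.
\end{proposition}

\begin{proof}
A representation of $\cG/D$ factors through an extension of a finite group $\Gal(L/K)$, with $L\supset K_0$, by the torus $\ST_K^\circ/D$. By Artin's induction theorem for $\Gal(L/K)$ and the projection formula, its character is a linear combination of characters induced from preimages of cyclic subgroups (cf. \cite[Lemma 10.18]{BK3}). In an extension of a cyclic group by a torus, each character of the torus extends to its stabilizer. So every irreducible representation of such a group is induced from a one-dimensional representation of an open subgroup. By Lemma \ref{lem:restriction}, after changing the base field, it remains to prove that $\psi(\xi_v)$ has average $0$ for each nontrivial continuous homomorphism $\psi\colon\cG\to\C^\times$.

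Choose $L\supset K_0$ such that $\psi$ factors through the image of $\cG$ in $\ST_K\times\Gal(L/K)$. Let $\mathbf H$ be the Zariski closure of the image of $G_K$ in $\bG\times\Gal(L/K)$. Then $\psi$ extends to an algebraic character of $\mathbf H_1=\Ker(N|\mathbf H)$. The group $\mathbf H$ is the product of $\mathbf H_1$ and $\omega(\G_m)$, and $\omega(z)\in\mathbf H_1$ only for $z=\pm1$. Thus $\psi$ extends to a character $\widetilde\psi$ of $\mathbf H$ with $\widetilde\psi(\omega(z))=z^k$, where $k\in\{0,1\}$.

The resulting $l$-adic character of $G_K$ is Hodge--Tate. It therefore comes from an algebraic Hecke character $\Psi$ \cite[Chapter III]{Se68}, and $\psi(\xi_v)=\Psi(v)q_v^{-k/2}$. Suppose that this unitary Hecke character has the form $v\mapsto q_v^{it}$. Algebraicity of $\Psi$ then forces $k=t=0$, so $\widetilde\psi$ is trivial on a Zariski dense subgroup, a contradiction. Hence its average is $0$ by Hecke's theorem.
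\end{proof}

\section{Cohomology classes with prescribed restrictions}\label{sec:cohomology}

This section does not use the previous ones. Let $A$ be a finite $G_K$-module killed by $l^m$, and put $A'=\Hom(A,\mu_{l^m})$. Fix $X\in A$, an integer $e\ge1$ and a finite Galois extension $\Omega/K$, subject to the following conditions.
\begin{itemize}
\item[\textbf{(C1)}] The $G_K$-submodule generated by $X$ contains $l^eA$.
\item[\textbf{(C2)}] The group $G_\Omega$ acts trivially on $A$ and on $\mu_{l^{m+1}}$.
\item[\textbf{(C3)}] Some $\gamma_0\in G_K$ acts trivially on $A$, has central image in $\Gal(\Omega/K)$, and satisfies $\chi(\gamma_0)=1+l^e$.
\end{itemize}
We use Poitou--Tate duality as in \cite[Chapter VIII, \S 6]{NSW}. We write $H^1_S$ for the group of classes over $K$ that are unramified outside $S$.

\begin{lemma}\label{lem:sah}
The integer $l^e$ kills every class in $H^1(K,A')$ that vanishes on $G_\Omega$, and every class in $H^2(K,A)$ that is locally trivial everywhere.
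\end{lemma}

\begin{proof}
A central element of a group acts trivially on its cohomology, and $\gamma_0$ acts on $A'$ as $1+l^e$. So $l^e$ kills $H^1(\Gal(\Omega/K),A')$. By Chebotarev's theorem, an everywhere locally trivial class in $H^1(K,A')$ vanishes on $G_\Omega$. The second claim now follows by duality.
\end{proof}

Fix a generator $\zeta$ of $\mu_{l^m}$. It gives a perfect pairing $\langle\ ,\ \rangle\colon A\times A'\to\Z/l^m$ with $\langle ga,gb\rangle=\chi(g)\langle a,b\rangle$. Let $v\nmid l$ split completely in $\Omega$, and choose a place of $\overline K$ over it. Let $\sigma_v$ be an arithmetic Frobenius element at this place, and let $\tau_v$ be an inertia element on which the tame character takes the value $\zeta$. Local classes at $v$ are homomorphisms. Since $-1$ is an $l^m$-th power in $K_v$, the formula for the tame Hilbert symbol gives the local duality pairing, up to a universal sign, as
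\begin{equation}\label{eq:tame}
(h,\eta)_v=\langle h(\sigma_v),\eta(\tau_v)\rangle-\langle h(\tau_v),\eta(\sigma_v)\rangle .
\end{equation}

\begin{proposition}\label{prop:two}
Let $S$ be a finite set of places containing those over $l\infty$ and those ramified in $\Omega$. Let $z_u\in H^1(K_u,A)$ be given for $u\in S$. Then there are primes $v,v'\notin S$ of arbitrarily large norm, completely split in $\Omega$, and a class $h\in H^1_{S\cup\{v,v'\}}(A)$ such that
$$
h|G_u=l^{4e}z_u\quad(u\in S),\qquad h(\sigma_v)=h(\sigma_{v'})=0,\qquad h(\tau_v),\,h(\tau_{v'})\in\Z X.
$$
\end{proposition}

\begin{proof}
The classes in $H^1_S(A)$ that are trivial on $S$ form a finite group, which decreases as $S$ grows. Enlarge $S$, with $z_u=0$ at the new places, so that all these classes are trivial at every place. By duality we then have, for every $v\notin S$ split in $\Omega$,
\begin{equation}\label{eq:residues}
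\{\eta(\tau_v):\eta\in H^1_{S\cup\{v\}}(A')\}=A'.
\end{equation}
Let $\Omega_0$ (resp. $\Omega_v$) be the maximal abelian extension of $\Omega$ of exponent dividing $l^m$ that is unramified outside $S$ (resp. $S\cup\{v\}$). These fields are finite and Galois over $K$.
\medskip

\noindent
\emph{Step 1: one prime.} The linear forms $\eta\mapsto\langle X,\eta(\sigma)\rangle$ on $H^1_S(A')$, for $\sigma\in\Gal(\Omega_0/\Omega)$, form a group. Suppose that they all vanish at $\eta$. By \textbf{(C1)} the submodule $\eta(G_\Omega)$ is orthogonal to $l^eA$, so $l^e\eta$ vanishes on $G_\Omega$. Lemma \ref{lem:sah} gives $l^{2e}\eta=0$. Hence this group contains $l^{2e}$ times every linear form, and there is $\sigma_0\in\Gal(\Omega_0/\Omega)$ with
$$
\sum_{u\in S}(l^{2e}z_u,\eta)_u=\langle X,\eta(\sigma_0)\rangle\qquad\text{for all }\eta\in H^1_S(A').
$$
Let $v\notin S$ satisfy $\sigma_v|\Omega_0=\sigma_0$. By \eqref{eq:tame} and duality there is $h_v\in H^1_{S\cup\{v\}}(A)$ with $h_v(\tau_v)=X$ and $h_v|G_u=l^{2e}z_u$ for $u\in S$. Put $c_v=h_v(\sigma_v)$.
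\medskip

\noindent
\emph{Step 2: two primes.} For $\theta=\sum n_gg\in\Z[G_K]$ put
$$
\theta^*=\sum n_g\chi(g)g^{-1},\qquad \tau_v^\theta=\prod(g\tau_vg^{-1})^{n_g}\in\Gal(\Omega_v/\Omega_0).
$$
Then $\langle a,\theta b\rangle=\langle\theta^*a,b\rangle$. Let $v'\notin S\cup\{v\}$ satisfy $\sigma_{v'}=\sigma_v\tau_v^\theta$ on $\Omega_v$. For $\eta\in H^1_{S\cup\{v\}}(A')$, subtract the reciprocity laws for the pairs $(h_v,\eta)$ and $(h_{v'},\eta)$. The terms in $S$ cancel, and \eqref{eq:tame} gives
$$
\langle h_{v'}(\sigma_v)-c_v,\eta(\tau_v)\rangle=\langle X,\eta(\sigma_{v'})-\eta(\sigma_v)\rangle=\langle\theta^*X,\eta(\tau_v)\rangle .
$$
With \eqref{eq:residues} this proves the second of the formulas
\begin{equation}\label{eq:cross}
h_v(\sigma_{v'})=c_v+\theta X,\qquad h_{v'}(\sigma_v)=c_v+\theta^*X;
\end{equation}
the first is immediate from the choice of $v'$.

Take $\theta=(1+l^e-\gamma_0)\theta_1+(\gamma_0-1)\theta_2$. By \textbf{(C3)} we have $\theta X=l^e\theta_1X$ and $\theta^*X=l^e\theta_2^*X$. By \textbf{(C1)}, the pair $(\theta X,\theta^*X)$ can thus be any element of $l^{2e}A\times l^{2e}A$. Put $k=1+l^{2e}$. We may therefore choose $\theta=\theta(v)$ so that \eqref{eq:cross} becomes
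\begin{equation}\label{eq:cross2}
h_v(\sigma_{v'})=kc_v,\qquad h_{v'}(\sigma_v)=k^{-1}c_v .
\end{equation}

\noindent
\emph{Step 3: the choice of the pair.} Choose distinct primes $v_1,\dots,v_{|A|+1}$ of large norm successively, so that $\sigma_{v_j}|\Omega_0=\sigma_0$ and
$$
\sigma_{v_j}=\sigma_{v_i}\tau_{v_i}^{\theta(v_i)}\ \text{ on }\Omega_{v_i}\qquad\text{for all }i<j.
$$
These conditions agree on $\Omega_0$. The fields $\Omega_{v_i}$ are linearly disjoint over $\Omega_0$, since the intersection of one with the compositum of the others is unramified outside $S$. So Chebotarev's theorem provides $v_j$.

There are $i<j$ with $c_{v_i}=c_{v_j}$. Put $v=v_i$, $v'=v_j$ and $h=kh_{v'}-h_v$. By \eqref{eq:cross2}, $h$ vanishes at $\sigma_v$ and $\sigma_{v'}$. Moreover $h(\tau_v)=-X$, $h(\tau_{v'})=kX$, and $h|G_u=(k-1)l^{2e}z_u=l^{4e}z_u$. In particular $h$ is unramified at the places that were added to $S$.
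\end{proof}

\begin{remark}
The idea of combining the classes attached to two primes, so as to control their own Frobenius values, is from \cite{KLR}. Completely split auxiliary primes were used by Hamblen and Ramakrishna \cite{HR}, and for general reductive groups by Fakhruddin, Khare and Patrikis \cite{FKP}. Here $A$ and $A'$ may have common subquotients. The element $\gamma_0$ separates them at the cost of a fixed power of $l$.
\end{remark}

\section{Deformations with prescribed Frobenius classes}\label{sec:deformations}

Throughout this section, $\rho$ is admissible of finite type and satisfies the following condition.
\begin{itemize}
\item[\textbf{(I)}] The group $\bD$ is nontrivial, and each of its $\Q_l$-simple factors is isotropic.
\end{itemize}
A semisimple group over $\Q$ is quasi-split over $\Q_l$ for almost all $l$. So if a motive satisfies the algebraic Sato--Tate conjecture and $\ST_K^\circ$ is not a torus, then \textbf{(I)} holds for all but finitely many $l$.

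Let $\fg$ be the Lie algebra of $\bD$, and put $r=\Ad\circ\,\trho\colon G_K\to\Aut(\fg)$. Let $P$ be the image of $r$. By Zariski density, the Lie algebra of $P$ is an ideal of $\fg$ with nonzero projection to each simple factor. Hence $P$ is open in $\Aut(\fg)$, and its topological abelianization has finite order $a$.

Choose a $P$-stable lattice $\Lambda\subset\fg$ with $[\Lambda,\Lambda]\subset\Lambda$. By \textbf{(I)} there is a nilpotent $X\in\Lambda$ with nonzero component in each simple factor. By the Jacobson--Morozov theorem there is $H\in\fg$ with $[H,X]=X$. The $P$-orbit of $X$ spans an ideal, which must be $\fg$. Fix $e\ge2$ such that
$$
\Z_l[P]X\supset l^e\Lambda,\qquad 1+l^e\in\chi(G_K)^a,
$$
and put $m=5e+1$ and $A=\Lambda/l^m\Lambda$.

Let $\widetilde U_n=\exp(l^n\Lambda)\subset\bD(\Q_l)$ and $U_n=\Ad\widetilde U_n$. Fix $n_0$ so large that the following hold for $n\ge n_0$:
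\begin{itemize}
\item[$\bullet$] $\Ad$ maps $\widetilde U_n$ isomorphically onto $U_n$, an open normal subgroup of $P$;
\item[$\bullet$] $U_n$ acts trivially on $A$, and $Y\mapsto\exp(l^n\ad Y)$ identifies $A$ with $U_n/U_{n+m}$ as a $P$-module;
\item[$\bullet$] no proper closed subgroup of $P$ maps onto $P/U_n$.
\end{itemize}
The last property holds once $U_n$ lies in the Frattini subgroup of an open pro-$l$ subgroup of $P$. Observe that $e$ and $n_0$ depend only on $K$ and the group $\trho(G_K)$.

\begin{definition}
An \emph{approximation of level} $n\ge n_0+5e$ consists of:
\begin{itemize}
\item[(1)] a continuous homomorphism $r_n\colon G_K\to P/U_n$ congruent to $r$ modulo $U_{n_0}$;
\item[(2)] a finite set $S$ of places, containing $S_\rho$ and the infinite places, outside which $r_n$ is unramified;
\item[(3)] for each $u\in S$, a continuous lift $r^u\colon G_u\to P$ of $r_n|G_u$.
\end{itemize}
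\end{definition}

\begin{proposition}\label{prop:step}
Given an approximation of level $n$, there is one of level $n+1$ with $r_{n+1}\equiv r_n$ modulo $U_{n-5e}$. Its set of places is $S\cup\{v,v'\}$, where $v$ and $v'$ have arbitrarily large norm. Its local lift at each $u\in S$ is conjugate to $r^u$ under $U_{n-5e}$.
\end{proposition}

\begin{proof}
We first check the conditions of \S\ref{sec:cohomology}. Let $r^\sharp\colon G_K\to P/U_j$ be any homomorphism congruent to $r$ modulo $U_{n_0}$, where $j\ge n_0$. It is surjective. Let $\Omega$ be obtained from the field cut out by $r^\sharp$ by adjoining $\mu_{l^M}$, where $M>m$. Choose $\gamma$ with $\chi(\gamma^a)=1+l^e$. After multiplying $\gamma^a$ by a product of commutators, we obtain $\gamma_0\in\Ker r^\sharp$ with $\chi(\gamma_0)=1+l^e$. It is central in $\Gal(\Omega/K)\subset P/U_j\times(\Z/l^M)^\times$. Thus \textbf{(C1)}--\textbf{(C3)} hold.

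The obstruction to lifting $r_n$ to $P/U_{n+m}$ is a class in $H^2(K,A)$. It is trivial at the places of $S$ by hypothesis, and at the other places because $r_n$ is unramified there. By Lemma \ref{lem:sah} it is killed by $l^e$. The natural map $U_n/U_{n+m}\to U_{n-e}/U_{n-e+m}$ is multiplication by $l^e$ on $A$. Hence the reduction of $r_n$ modulo $U_{n-e}$ lifts to a homomorphism
$$
r^\sharp\colon G_K\to P/U_{n-e+m}.
$$

Let $S'$ be the union of $S$ and the primes where $r^\sharp$ ramifies. For $u\in S'-S$ choose an unramified lift $r^u$ of $r_n|G_u$. For $u\in S'$ we have $r^u\equiv z_u\,r^\sharp$ modulo $U_{n-e+m}$, where $z_u$ is a cocycle with values in $U_{n-e}/U_{n-e+m}=A$. Apply Proposition \ref{prop:two} to $S'$, the classes $z_u$, and the field $\Omega$ attached to $r^\sharp$ and a large $M$. View a cocycle in the resulting class $h$ as taking values in $U_{n-5e}/U_{n+1}=A$, and put
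$$
r_{n+1}:=h\cdot r^\sharp\colon G_K\to P/U_{n+1}.
$$
The image of $z_u$ in $U_{n-5e}/U_{n+1}$ is $l^{4e}z_u$. So for $u\in S'$ the restriction $r_{n+1}|G_u$ is conjugate under $U_{n-5e}$ to the reduction of $r^u$. In particular $r_{n+1}$ is unramified on $S'-S$.

At $v$ the homomorphism $r^\sharp$ is trivial. Therefore $r_{n+1}$ is tame there, and sends $\sigma_v$ to $1$ and $\tau_v$ to $\exp(b\,l^{n-5e}\ad X)$ for some $b\in\Z$. The formulas
$$
\sigma_v\mapsto\exp(\log(q_v)\ad H),\qquad\tau_v\mapsto\exp(b\,l^{n-5e}\ad X)
$$
respect the tame relation $\sigma_v\tau_v\sigma_v^{-1}=\tau_v^{q_v}$. Since $q_v\equiv1\pmod{l^M}$, the first element lies in $U_{n+1}$ when $M$ is large. This gives the required lift at $v$, and the same formulas work at $v'$.
\end{proof}

We call $v$ and $v'$ \emph{auxiliary} primes. There is a second operation on an approximation of level $n$. For a prime $v\notin S$, the set
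$$
O_v:=\{y\in\widetilde U_{n_0}\,\trho(\Fr_v):\ \Ad y\equiv r_n(\Fr_v)\ \bmod U_n\}
$$
is a coset of $\widetilde U_n$. To \emph{prescribe} $y_v\in O_v$ is to add $v$ to $S$, with the unramified lift $\Fr_v\mapsto\Ad y_v$.

\begin{lemma}\label{lem:limit}
Start from the approximation of level $n_1$ given by $r$ itself and a set $S_1$. Apply Proposition \ref{prop:step} infinitely often, making finitely many prescriptions before each application. Then there is a homomorphism $\trho\,'=c\,\trho$, with $c\colon G_K\to\widetilde U_{n_1-5e}$ continuous, such that:
\begin{itemize}
\item[(a)] its image is Zariski dense in $\bG$;
\item[(b)] for $u\in S_1$, the restrictions of $\trho\,'$ and $\trho$ to $G_u$ are conjugate;
\item[(c)] at each prescribed prime $v$ it is unramified, and $\trho\,'(\Fr_v)$ is conjugate to $y_v$ under $\bD(\Q_l)$.
\end{itemize}
\end{lemma}

\begin{proof}
The reductions of $r_n$ modulo $U_{n-5e}$ are compatible, and define a surjection $r'\colon G_K\to P$. At each place the product of the successive conjugating elements converges. So $r'|G_u$ is conjugate under $U_{n_0}$ to the lift chosen when $u$ entered $S$. Define $c$ by $\Ad c(\gamma)=r'(\gamma)r(\gamma)^{-1}$. It is a cocycle because $\Ad\colon\widetilde U_{n_0}\to U_{n_0}$ is an equivariant isomorphism. Each coset $\widetilde U_{n_0}\trho(\gamma)$ is stable under conjugation by $\widetilde U_{n_0}$, and $\Ad$ is injective on it. This gives (b) and (c).

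The Lie algebra of the Zariski closure of the image maps onto $\fg$ under $\ad$, so its derived algebra is $\fg$. Thus the closure contains $\bD$. It maps onto $\bG/\bD$, which proves (a).
\end{proof}

It remains to find pure elements of $O_v$ with a given archimedean position. Call an algebraic number \emph{unitary} if all its complex conjugates have absolute value $1$.

\begin{lemma}\label{lem:torus}
Let $T$ be a torus over $\Q_l$, split by a finite Galois extension $F$. Let $T_c$ be the maximal compact subgroup of $T(\C)$. Let $T^{\mathrm u}\subset T(\Q_l)$ be the group of points at which all characters of $T$ take unitary values. Then the closure of $T^{\mathrm u}$ in $T(\Q_l)\times T_c$ contains $N_{F/\Q_l}T(F)\times T_c$.
\end{lemma}

\begin{proof}
By Krasner's lemma, $F$ contains a dense totally real number field. Adjoining an imaginary quadratic subfield of $\Q_l$, we obtain a dense CM field $E\subset F$. The place of $E$ given by $F$ differs from its complex conjugate. The embeddings $\iota\sigma|E$, for $\sigma\in\Gal(F/\Q_l)$, are distinct and agree on the imaginary quadratic field, so they define distinct complex places. By weak approximation the unitary numbers $\alpha=\beta/\overline\beta$, $\beta\in E^\times$, have dense image under
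$$
\alpha\mapsto\bigl(\alpha,(\iota\sigma\alpha)_\sigma\bigr)\in F^\times\times\prod_\sigma S^1 .
$$
For a cocharacter $\lambda$ of $T$, the element $N_{F/\Q_l}(\lambda(\alpha))=\prod_\sigma(\sigma\lambda)(\sigma\alpha)$ lies in $T^{\mathrm u}$. Letting $\iota\sigma\alpha$ tend to $1$ for $\sigma\ne1$, we see that the closure contains $N_{F/\Q_l}\lambda(F^\times)\times\lambda(S^1)$. Now let $\lambda$ run over a basis of the cocharacters.
\end{proof}

\begin{lemma}\label{lem:pure}
Let $v\notin S_\rho$, let $g=\trho(\Fr_v)$, and let $t\in Ds_v$. Every nonempty open subset $O$ of $\bD(\Q_l)g$ contains pure elements $y$ for which $s(y)$ can be taken arbitrarily close to $t$.
\end{lemma}

\begin{proof}
The unipotent part of an element of $O$ lies in the connected centralizer in $\bD$ of its semisimple part. Semisimple elements are dense in that connected reductive group, so $O$ contains a semisimple element $y$. Let $T$ be a maximal torus over $\Q_l$ of $R=Z_{\bD}(y)^\circ$. For every $c\in T(\Q_l)$ it is also a maximal torus of $Z_{\bD}(yc)^\circ$.

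Some power of $y$ has the form $y^j=dz$, with $d\in\bD(\Q_l)$ and $z$ in the connected center of $\bG^\circ$. Since $y$ commutes with $dz$, the commutator of $y$ and $d$ lies in the finite center of $\bD$. After replacing $j$ by a multiple, we may assume that $d\in R$. Then $d$ is central in $R$, so $d\in T(\Q_l)$. Replacing $j$ by a further multiple, we may assume that $d$ is a norm from a splitting field of $T$.

The eigenvalues of $z$ on $V$ are algebraic, with all conjugates of absolute value $q_v^{jw/2}$. Indeed, each eigenspace of the connected center is stable under $\bG^\circ$, and on it the scalar $z$ has the same determinant as $g^j$.

The $j$-th power map on $T(\Q_l)$ is open. By Lemma \ref{lem:torus} there is $c\in T(\Q_l)$, as close to $1$ as we wish, with $dc^j\in T^{\mathrm u}$. As $(yc)^j=dc^jz$, the element $yc$ is pure. So we may assume that $y$ is pure, and then all elements of $yT^{\mathrm u}$ are pure.

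By \textbf{(M1)}, after conjugating by $\bG_1^\circ(\C)$, both $s=\iota(y)\omega(q_v^{-1/2})$ and $T_c$ lie in $\ST_K$. The images of $s$ and $s_v$ in $(\bG_1/\bD)(\C)$ are conjugate under the identity component. By \textbf{(M2)} we may conjugate further by $\ST_K^\circ$ so that $s\in Ds_v$. Now $T_c$ is a maximal torus of the centralizer of $s$ in $D$. By the conjugacy theorem for disconnected compact groups \cite{dS}, every element of $Ds$ is conjugate under $D$ to an element of $sT_c$. In particular this holds for $t$. Finally, Lemma \ref{lem:torus} gives elements of $T^{\mathrm u}$ that are $l$-adically close to $1$ and whose images approximate any given point of $T_c$.
\end{proof}

\begin{theorem}\label{thm:flexible}
Let $\rho$ be admissible of finite type and satisfy \textbf{(I)}. Let $S_1$ be a finite set of places, and choose any $t_v\in Ds_v$ for $v\notin S_\rho$. Then there is an admissible representation $\rho'$, arbitrarily close to $\rho$ in the uniform $l$-adic topology, with the following properties.
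\begin{itemize}
\item[(a)] The image of $\trho\,'$ is Zariski dense in $\bG$, and $\trho\,'\equiv\trho$ modulo $\bD$. In particular $\rho'$ has the same weight, Sato--Tate group and field $K_0$ as $\rho$.
\item[(b)] We have $\rho'|G_u\simeq\rho|G_u$ for $u\in S_1$ and for $u|l$.
\item[(c)] The normalized Frobenius elements $s_v'$ of $\rho'$ can be chosen so that $s_v't_v^{-1}\to1$ as $q_v\to\infty$.
\end{itemize}
Moreover, the counting function of $S_{\rho'}$ can be made to grow as slowly as we wish.
\end{theorem}

\begin{proof}
Enlarge $S_1$ to contain $S_\rho$ and the infinite places, and use Lemma \ref{lem:limit} with $n_1$ large. Before each application of Proposition \ref{prop:step}, take a prime $v\notin S$ of least norm. By Lemma \ref{lem:pure} we can prescribe a pure $y_v\in O_v$ with $s(y_v)$ within $1/q_v$ of $t_v$, for a fixed bi-invariant metric. Every prime eventually enters $S$. So $S_{\rho'}$ consists of $S_\rho$ and the auxiliary primes, whose norms are as large as we wish.
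\end{proof}

\section{Optimality of the descent criterion}\label{sec:optimal}

\begin{proposition}\label{prop:targets}
Let $\rho$ be admissible with $\bD\neq1$, and suppose that $\cL$ does not span the finite Galois extension $K'/K$. Then there are elements $t_v\in Ds_v$ such that the sequence $(t_v,\Fr_v)$ has a unique limit measure $\nu$ on $\cG$, and $\nu$ satisfies \eqref{eq:STL} for all $L\in\cL$ but not for $K'$.
\end{proposition}

\begin{proof}
By the Hahn--Banach theorem there is a real function $\beta\in L^\infty(G_K)$, with $|\beta|\le1$, that is orthogonal to $W(\cL)$ and has $\int_{G_{K'}}\beta\ne0$. After averaging over conjugation we may assume that $\beta$ is a class function.

The group $\ST_K$ acts on the tensor product of the simple ideals of the Lie algebra of $D$. The restriction of this real representation to $D$ is nontrivial and absolutely irreducible. Let $f$ be its character divided by its dimension $n$. Then $|f|\le1$. By Schur orthogonality, on every coset of $D$ the function $f$ has mean $0$ and mean square $n^{-2}$. Define
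$$
\nu:=\bigl(1+f(s)\beta(\gamma)\bigr)\mu .
$$
For a continuous function $\varphi$ on $\ST_K$, let $\psi(\gamma)$ be the mean of $\varphi f$ over the component of $\ST_K$ that corresponds to $\gamma$. Then
$$
\int_{\cG_L}\varphi\,d(\nu-\mu)=\int_{G_L}\psi\beta .
$$
On the right we may replace $\psi$ by its average $\psi_L$ under conjugation by $G_L$, which is a class function on $\Gal(LK_0/L)$. The integral then equals $[L:K]^{-1}\int_{G_K}\beta\cdot\Ind_{G_L}^{G_K}\psi_L$, so it vanishes for $L\in\cL$. For $L=K'$ and $\varphi=f$ it equals $n^{-2}\int_{G_{K'}}\beta\ne0$.

It remains to realize $\nu$. Averaging $\beta$ over the cosets of smaller and smaller open normal subgroups gives locally constant class functions $\beta_k$, with $|\beta_k|\le1$, that tend to $\beta$ in $L^1$. Let $\nu_{v,k}$ be the probability measure on $Ds_v\times\{\Fr_v\}$ with density $1+f(s)\beta_k(\Fr_v)$. Let $\Phi$ be a continuous class function on $\cG$. Apply Proposition \ref{prop:toral} to the mean of $\Phi\cdot(1+f\beta_k)$ over the cosets of $D$. We obtain
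\begin{equation}\label{eq:mean}
\lim_{x\to\infty}\frac{\log x}{x}\sum_{q_v\le x}\int\Phi\,d\nu_{v,k}=\int\Phi\cdot(1+f\beta_k)\,d\mu ,
\end{equation}
and the right side tends to $\int\Phi\,d\nu$ as $k\to\infty$.

Fix a dense sequence $(\Phi_i)$ of continuous class functions. Choose $x_k>x_{k-1}^2$, with $x_0=2$, such that the error in \eqref{eq:mean} is below $1/k$ for $x\ge x_k$ and $\Phi=\Phi_1,\dots,\Phi_k$. Put $\nu_v=\nu_{v,k}$ when $x_k<q_v\le x_{k+1}$, and $\nu_v=\nu_{v,1}$ when $q_v\le x_1$. For $x_k<x\le x_{k+1}$, split the sum over $q_v\le x$ at $x_{k-1}$ and $x_k$. The first part is negligible, and the other two are differences of sums controlled by \eqref{eq:mean}, up to a negligible term. Hence the averages of $\int\Phi_i\,d\nu_v$ tend to $\int\Phi_i\,d\nu$.

Finally, choose the points $(t_v,\Fr_v)$ independently with laws $\nu_v$. By the strong law of large numbers, almost surely the averages of $\Phi_i(t_v,\Fr_v)$ tend to $\int\Phi_i\,d\nu$ for all $i$.
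\end{proof}

\begin{theorem}\label{thm:optimal}
Let $\rho$ be admissible of finite type and satisfy \textbf{(I)}, and let $S_1$ be a finite set of places. Let $\cL$ be any family of finite extensions of $K$, and let $K'/K$ be a finite Galois extension. The following conditions are equivalent.
\begin{itemize}
\item[(1)] The family $\cL$ spans $K'$.
\item[(2)] Every admissible $\rho'$ with properties (a) and (b) of Theorem \ref{thm:flexible} that satisfies $\STC(L)$ for all $L\in\cL$ also satisfies $\STC(K')$.
\end{itemize}
\end{theorem}

\begin{proof}
Condition (1) implies (2) by Theorem \ref{thm:descent}. If (1) fails, apply Theorem \ref{thm:flexible} to the sequence $(t_v)$ of Proposition \ref{prop:targets}. Since $s_v't_v^{-1}\to1$ and $S_{\rho'}$ has density zero, $\nu$ is the unique limit measure of $\rho'$. By Lemma \ref{lem:restriction}, condition (2) fails.
\end{proof}

\begin{example}
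For the representations $\rho'$ of Theorem \ref{thm:optimal} we obtain the following.
\begin{itemize}
\item[(a)] The implication $\STC(K_0)\Rightarrow\STC(K)$ holds for all $\rho'$ only if $K_0=K$.
\item[(b)] Among the fields $K_1$ with $K_0/K_1$ cyclic, it suffices to take one for each conjugacy class of maximal cyclic subgroups of $\Gal(K_0/K)$. None of these classes can be omitted.
\item[(c)] For $K'/K$ Galois, the implication $\STC(K)\Rightarrow\STC(K')$ holds for all $\rho'$ if and only if $K'\subset K_0$. So Theorem \ref{thm:descent}(a) is also optimal among Galois extensions.
\end{itemize}
\end{example}

\section{Compatible families of \texorpdfstring{$l$}{l}-adic representations}\label{sec:compatible}

For $\GL_2$ the construction of \S\ref{sec:deformations} can be carried out for all $l$ together, with common integer traces.

\begin{theorem}\label{thm:compatible}
Choose any $b_v\in[-2,2]$ for each prime $v$ of $K$. Then there are integers $a_v$, a set of primes $\Sigma$ with $\sum_{v\in\Sigma}q_v^{-1/2}<\infty$, and representations $\rho_l\colon G_K\to\GL_2(\Z_l)$ for all $l$, such that:
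\begin{itemize}
\item[(a)] $|a_v|\le2\sqrt{q_v}$ for all $v$, and $|a_v-b_v\sqrt{q_v}|\le\log q_v$ for almost all $v$;
\item[(b)] $\rho_l$ has Zariski dense image and determinant $\chi^{-1}$, and at each prime over $l$ it is isomorphic to the $H^1$ of an elliptic curve with good reduction;
\item[(c)] if $v\notin\Sigma$ and $v\nmid l$, then $\rho_l$ is unramified at $v$ and $\rho_l(\Fr_v)$ has characteristic polynomial $T^2-a_vT+q_v$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: starting points.} Fix $l$ and $B\ge 2$. Suppose that integers $a_v$, prime to $q_v$ and with $|a_v|\le2\sqrt{q_v}$, are given for $q_v\le B$. We claim that some elliptic curve $E/K$ has good reduction and trace $a_v$ at these primes, has $l$-adic image containing $\SL_2(\Z_l)$, and satisfies
$$
\sum_{v\text{ bad for }E}q_v^{-1/2}=O_K(B^{-1/2}).
$$
Each $a_v$ is the trace of an elliptic curve over the residue field \cite[Theorem 4.1]{Wa}. So the first condition holds for all integral Weierstrass equations in a suitable congruence class. Consider those with coefficients in a box of side $Y\to\infty$. The second condition fails only on a thin set, which has density zero \cite[\S\S 10.6 and 13.1]{Se89}.

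If $B<q_v\le(\log Y)^3$, the proportion of equations with discriminant divisible by $v$ is $O(1/q_v)$ for large $Y$. These primes contribute on average $O(\sum_{q_v>B}q_v^{-3/2})=O_K(B^{-1/2})$ to the sum. A nonzero discriminant has $O(\log Y)$ prime divisors, so the larger primes contribute $o(1)$. This proves the claim.

The image of $H^1(E)$ is $\{g\in\GL_2(\Z_l):\det g\in\chi(G_K)\}$. We take $\Lambda=\mathfrak{sl}_2(\Z_l)$, so that $\widetilde U_n$ is the principal congruence subgroup of level $l^n$. The starting level $n(l):=n_0+5e$ then depends only on $K$ and $l$, and not on $E$.
\medskip

\noindent
\emph{Step 2: traces on a coset.} The traces of the elements of a coset $\widetilde U_ny\subset\GL_2(\Z_l)$ contain a residue class modulo $l^{2n}$. Indeed, after multiplying $y$ on the left by $\left(\begin{smallmatrix}1&0\\l^n&1\end{smallmatrix}\right)$ if necessary, its lower left entry $c$ has valuation at most $n$. Left multiplication by $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, with $x\in l^n\Z_l$, then adds $xc$ to the trace.
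\medskip

\noindent
\emph{Step 3: the induction.} List the rational primes as $l_1,l_2,\dots$, and put
$$
Q_j=\prod_{i\le j}l_i^{2(n(l_i)+j-i)}.
$$
Choose $B_0<B_1<\cdots$ with $B_{j-1}\ge\max\bigl(\exp(2Q_j),\,4^j,\,l_j^{[K:\Q]}\bigr)$. Put $a_v=1$ for $q_v\le B_0$. At the start of stage $j\ge1$, the integers $a_v$ have been chosen for $q_v\le B_{j-1}$, and for each $i<j$ we have an $l_i$-adic approximation of level $n(l_i)+j-i$.

First apply Step 1 with $l=l_j$ and $B=B_{j-1}$, obtaining a curve $E_j$. Form its $l_j$-adic approximation of level $n(l_j)$, with the set of places consisting of the infinite places, the bad primes and the primes of norm at most $B_{j-1}$.

Next let $B_{j-1}<q_v\le B_j$, and consider those $i\le j$ whose set of places does not yet contain $v$. By Step 2 and the Chinese remainder theorem, there is a class modulo a divisor $Q$ of $Q_j$, prime to $q_v$, whose members occur as traces on all the corresponding cosets $O_v$. The two inequalities in (a) define an interval of length at least $\log q_v\ge2Q$. It contains two consecutive members of this class, and one of them is prime to $q_v$. Call it $a_v$, and prescribe elements of trace $a_v$ in these cosets.

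Finally apply Proposition \ref{prop:step} once for each $i\le j$, with auxiliary primes of norm larger than $4^j$. This completes stage $j$.

Lemma \ref{lem:limit} gives the representations $\rho_l$. Let $\Sigma$ consist of all auxiliary primes and the bad primes of all the curves $E_j$. Stage $j$ contributes $O_K(j2^{-j})$ to $\sum_{v\in\Sigma}q_v^{-1/2}$, and (a)--(c) hold by construction.
\end{proof}

Now let $K_0/K$ be any finite Galois extension, with group $\Gamma$, and consider the family $\rho_l\otimes\Q_l[\Gamma]$. For every $l$ its monodromy group is $\GL_2\times\Gamma$, so its Sato--Tate group is $\SU(2)\times\Gamma$ and its field of connectedness is $K_0$. Give it the polarized Hodge structure $H^1(E(\C),\Q)\otimes\Q[\Gamma]$ of any elliptic curve $E/K$, and take $\Q$ as the ring of endomorphisms. The algebraic Sato--Tate conjecture and conditions \textbf{(R1)}--\textbf{(R4)} of \cite[\S 4]{BK3} then hold, except that the finite exceptional sets are replaced by $\Sigma$ and the primes over $l$. The set $\Sigma$ has $O(\sqrt x)$ elements of norm at most $x$.

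\begin{corollary}\label{cor:compatible}{\,}
\begin{itemize}
\item[(a)] If $\cL$ does not span $K$, then some family $\rho_l\otimes\Q_l[\Gamma]$ as above satisfies $\STC(L)$ for all $L\in\cL$ but not $\STC(K)$.
\item[(b)] If $K_0\ne K$, then some such family satisfies $\STC(K_0)$ but not $\STC(K)$, although for each $n\ge1$ the Euler product $L(s,\Sym^n\rho_l|G_{K_0})$ over the primes outside $\Sigma$ is holomorphic and nonzero for $\mathrm{Re}(s)>1/2$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Apply Proposition \ref{prop:targets} to $H^1(E)\otimes\Q_l[\Gamma]$, for any elliptic curve $E$ without complex multiplication. In Theorem \ref{thm:compatible}, let $b_v$ be the trace of the $\SU(2)$-component of $t_v$ for almost all $v$.
\medskip

\noindent
(b) For $v$ completely split in $K_0$, choose $t_v\in\SU(2)$ independently for the Haar measure. For the other primes take $t_v=1$. Put $b_v=\tr t_v$. Then $\STC(K)$ fails, while $\STC(K_0)$ holds almost surely. By Kolmogorov's theorem, almost surely all the series $\sum_{v\text{ split}}\tr\Sym^n(t_v)\,q_v^{-s}$ converge for $\mathrm{Re}(s)>1/2$. The logarithm of the Euler product differs from $|\Gamma|$ times this series by a series that converges absolutely in that region. This follows from Theorem \ref{thm:compatible}(a) and the bound on $\Sigma$, since primes of higher degree and prime powers contribute absolutely convergent series.
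\end{proof}

\begin{remark}
In \cite[Remark 11.13]{BK3}, descent from $K_0$ is said to follow from \cite[Theorem 10.20]{BK3} when the simple factors of $D$ are pairwise distinct and have no diagram automorphisms. The group $\SU(2)\times\Gamma$ has this property, so by Corollary \ref{cor:compatible} no such group-theoretic deduction is possible. Indeed, Theorem 10.20 still assumes equidistribution on the subgroups $\SU(2)\times C$ with $C\subset\Gamma$ cyclic.
\end{remark}

\section{Descent from \texorpdfstring{$K_0$}{K0} for twists of elliptic curves}\label{sec:automorphic}

Let $E$ be an elliptic curve without complex multiplication over an arbitrary number field $K$, and let $K_0/K$ be a finite Galois extension with group $\Gamma$. The motive $M=h^1(E)\otimes h^0(\mathrm{Spec}\,K_0)$ has Sato--Tate group $\SU(2)\times\Gamma$. In contrast with Corollary \ref{cor:compatible}(b), automorphy over $K_0$ does give information on the other components.

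\begin{theorem}\label{thm:odd}
Assume that $[K_0:K]$ is odd. Assume also that for each $n\ge1$ there is a unitary, regular algebraic, cuspidal representation $\Pi_n$ of $\GL_{n+1}$ over $K_0$ whose Satake parameters are those of $\Sym^nH^1(E)$, in the unitary normalization, at all but finitely many primes. Then $M$ satisfies $\STC(K)$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:families}(a) we may assume that $\Gamma$ is cyclic, of odd order $d$. By strong multiplicity one, $\Pi_n$ is self-dual and $\Gamma$-invariant. By cyclic descent \cite[Theorem 3 and the remark after it]{CR}, exactly $d$ cuspidal representations over $K$ have base change $\Pi_n$. Duality is an involution of this set, so one of them, $\pi$, is self-dual. Base change is compatible with the archimedean parameters \cite[Chapter 3, Theorem 5.1]{AC}, so $\pi$ is regular algebraic. By Clozel's theorem \cite[Th\'eor\`eme 3.13]{Cl} its finite part is defined over a number field $H$. We may assume that $H$ contains $\mu_d$.

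Let $\alpha_v,\beta_v$ be the Frobenius eigenvalues of $E$. By the definition of base change, for almost all $v$ the Satake eigenvalues of $\pi_v$, multiplied by $q_v^{n/2}$, are
\begin{equation}\label{eq:satake}
\zeta_{v,j}\,\alpha_v^{n-j}\beta_v^{j}\qquad(0\le j\le n),\qquad\text{with }\ \zeta_{v,j}^d=1.
\end{equation}
They are the roots of a polynomial over $H$.

Outside a set of primes of density zero, $\alpha_v/\beta_v$ is not a root of unity and $\alpha_v\notin H$. Both facts follow from Serre's open image theorem \cite{Se72} and Chebotarev's theorem. For the first, such a root of unity has order dividing $12$, which is a proper algebraic condition on Frobenius. For the second, $\alpha_v\in H$ forces the Frobenius polynomial to split modulo every prime $p$ that splits completely in $H$. For large $p$ these conditions are independent, and each has density at most $2/3$.

Take $v$ outside this set. An automorphism of $\C$ over $H$ exchanges $\alpha_v$ and $\beta_v$ and permutes the numbers \eqref{eq:satake}. Since $\alpha_v/\beta_v$ is not a root of unity, this gives $\zeta_{v,j}=\zeta_{v,n-j}$. In the same way, self-duality gives $\zeta_{v,j}\zeta_{v,n-j}=1$. As $d$ is odd, all $\zeta_{v,j}$ equal $1$. Thus $\pi$ matches $\Sym^nH^1(E)$ at a set of primes of density one.

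For a character $\psi$ of $\Gamma$, the function $L(s,\pi\otimes\psi)$ is holomorphic and nonzero for $\mathrm{Re}(s)\ge1$ \cite{JS}. By \eqref{eq:satake} almost all its local parameters have absolute value $1$. So its coefficients at primes have average $0$ \cite[Appendix to Chapter I]{Se68}. Hence the character of $\Sym^n\otimes\psi$ has average $0$ on the Frobenius classes of $M$ for all $n\ge1$. The case $n=0$ is Chebotarev's theorem, and the Peter--Weyl theorem completes the proof.
\end{proof}

\begin{remark}
When $d$ is even, rationality and self-duality leave the signs $\zeta_{v,j}=\pm1$ undetermined. We do not know whether Theorem \ref{thm:odd} holds in that case.
\end{remark}

\end{document}
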